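\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\UU}{\mathcal U}
\newcommand{\Sp}{\mathbb S}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\clos}{\operatorname{clos}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Invariant subspaces of row contractions]{Non-pure commuting row contractions have nontrivial invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Commuting operators $R_1,\dots,R_d$ form a row contraction if $\sum R_iR_i^*\le I$. The row contraction is pure if the iterates of the map $C\mapsto\sum R_iCR_i^*$ send $I$ strongly to zero. We prove that every \emph{non-pure} commuting row contraction on a Hilbert space of dimension greater than one has a nontrivial common invariant subspace. No functional calculus and no condition on the spectrum are assumed, and contractivity can be relaxed to power boundedness. For a non-scalar tuple whose unitary asymptote has finite multiplicity, the subspace can be chosen hyperinvariant. The proof combines Gamal's method of rotated singular inner functions with a variational argument. An example shows that the classical two-sided argument of Sz.-Nagy and Foias fails in two variables.

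\smallskip
\noindent\textsc{Keywords:} \emph{Invariant subspace, row contraction, spherical isometry, inner function.}

\smallskip
\noindent MSC (2020): 47A15, 47A13, 47A45, 32A35.
\end{abstract}

\maketitle

\section{Introduction}

In this paper Hilbert spaces are complex and separable, operators are bounded, subspaces are closed, and $d$ is a positive integer. A \emph{tuple} is a family $T=(T_1,\dots,T_d)$ of commuting operators on a Hilbert space $\HH$. It is \emph{scalar} if each $T_i$ is a multiple of the identity. We write $\{T\}'$ for the algebra of operators that commute with every $T_i$. A subspace is \emph{invariant} for $T$ if it is invariant for every $T_i$, and \emph{hyperinvariant} if it is invariant for every member of $\{T\}'$. It is \emph{nontrivial} if it is neither $\{0\}$ nor $\HH$.

For a multi-index $\alpha$ put $c_\alpha=(|\alpha|!/\alpha!)^{1/2}$. Put $\Phi_T(C)=\sum_iT_i^*CT_i$, so that
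\begin{equation}\label{orbit}
(\Phi_T^n(I)x,x)=\sum_{|\alpha|=n}c_\alpha^2\|T^\alpha x\|^2,\qquad x\in\HH .
\end{equation}
We call $T$ \emph{power bounded} if
\begin{equation*}
M=\sup_{n\ge0}\|\Phi_T^n(I)\|<\infty,
\end{equation*}
and \emph{stable} if \eqref{orbit} tends to zero for every $x$. For $d=1$ these words have their usual meaning. A tuple $R$ is a \emph{row contraction} if $\sum R_iR_i^*\le I$. Then $R^*=(R_1^*,\dots,R_d^*)$ is power bounded with $M=1$, and $R$ is called \emph{pure} if $R^*$ is stable.

A tuple $V$ with $\sum V_i^*V_i=I$ is a \emph{spherical isometry}. If its members are also normal, it is a \emph{spherical unitary}. The adjoint of a row contraction extends to the direct sum of a spherical unitary and of copies of the adjoint of the Drury--Arveson shift \cite{drury,mv,arveson}. Purity means that the first summand can be omitted.

Consider first a single operator. Sz.-Nagy and Foias proved that a non-scalar power bounded operator $T$ has a nontrivial hyperinvariant subspace if neither $T$ nor $T^*$ is stable (Theorem II.5.4 in \cite{sznfbk}). Whether the non-stability of $T$ alone is enough was a long-standing problem. Building on work of Esterle \cite{est}, Gamal' \cite{g26} obtained hyperinvariant subspaces for non-stable subnormal contractions. K\'erchy \cite{k26} then proved that every non-stable contraction has a nontrivial invariant subspace. He obtained a hyperinvariant one for absolutely continuous contractions whose residual set is the whole circle. Some hypothesis of this kind is needed, since recent preprints construct Hilbert space operators without invariant subspaces; see \cite{transitive}.

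The corresponding question in the unit ball is \emph{whether every non-pure row contraction has a nontrivial invariant subspace}. As far as we know, it has been open for every $d\ge2$. Spherical isometries are subnormal \cite{athavale} and reflexive \cite{didas}. Eschmeier \cite{eschmeier} found invariant subspaces for tuples that have a spherical dilation and a dominating Harte spectrum. Tuples whose asymptote lives on the torus are studied in \cite{k18}.

There are two obstacles to carrying the one-variable arguments over to the ball. First, a row contraction need not satisfy von Neumann's inequality for the ball \cite{drury,arveson}, so inner functions cannot in general be applied to it. Second, the theorem of Sz.-Nagy and Foias rests on the boundedness of the powers of both $T$ and $T^*$. For $d\ge2$, the adjoint of a power bounded tuple need not be power bounded.

We answer the question affirmatively. \emph{Every non-stable power bounded tuple on a space of dimension greater than one has a nontrivial invariant subspace} (Theorem \ref{main} and Corollary \ref{row}). If the tuple is not scalar and its unitary asymptote has finite multiplicity, it has a nontrivial hyperinvariant subspace. We do not decide whether the multiplicity assumption can be removed from the last statement. Our interest is in $d\ge2$, and no novelty is claimed for $d=1$.

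The first half of the proof (Theorem \ref{thmdecay}) uses the main idea of \cite{g26}; see also \cite{est,g19}. There a singular inner function $\theta$ is chosen to decay so slowly that $1/\theta$ can be applied to a given vector. The vector then has two preimages under $\theta(T)^*$, one built from $\theta$ and one from $1/\theta$. When $\theta$ is rotated, these preimages have different mean values, so they cannot always coincide. We rotate by the whole unitary group of $\mathbb C^d$, as is customary in the function theory of the ball \cite{rudin2}. Convergence in the square mean over the group takes the place of the missing functional calculus.

The second half (Theorem \ref{thmgap}) treats the case in which the relevant orbits of $T^*$ do not decay. Here we minimize a non-convex functional and test the minimizer with random perturbations. The variational principle is that of Borwein and Preiss \cite{bp}. Smooth variational principles were applied to invariant subspaces, in a different way, by Atzmon and Godefroy \cite{ag}. In Sec.~4 both obstacles are exhibited in one example.

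\section{Definitions and preliminaries}

Let $\mathbb B$ and $\Sp$ be the open unit ball and the unit sphere of $\mathbb C^d$. Let $\sigma$ be the normalized surface measure on $\Sp$, and let $\|\cdot\|_2$ be the norm of $L^2(\sigma)$. The monomials are orthogonal in $L^2(\sigma)$, and by 1.4.9 in \cite{rudin},
\begin{equation}\label{monomial}
\|z^\alpha\|_2^{-2}=D_nc_\alpha^2\quad(|\alpha|=n),\qquad\text{where } D_n=\binom{n+d-1}{n}.
\end{equation}
Also $\sum_{|\alpha|=n}c_\alpha^2|z^\alpha|^2=1$ on $\Sp$.

The unitary group of $\mathbb C^d$ is denoted by $\UU$, and $\mathrm du$ is its normalized Haar measure. Polynomials are holomorphic, and $p(uT)$ stands for $(p\circ u)(T)$. The symbol $\EE$ denotes expectation.

A \emph{Banach limit} is a positive shift invariant linear functional $L$ on $\ell^\infty$ with $L(1)=1$. On real sequences it lies between $\liminf$ and $\limsup$. Banach limits of bounded sequences of operators are taken in the weak operator sense.

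\subsection{Unitary asymptotes}

We use Athavale's theorem \cite{athavale}: \emph{every spherical isometry is the restriction of a spherical unitary to an invariant subspace}. The joint spectral measure of a spherical unitary is carried by $\Sp$.

\begin{lemma}\label{factor}
Let $T$ be a tuple on $\HH$, and let $C\ge0$ satisfy $\Phi_T(C)=C$. Then there are a spherical unitary $U$ on a space $\GG$ and an operator $X\colon\HH\to\GG$ such that
\[
X^*X=C,\qquad XT_i=U_iX\quad(1\le i\le d),
\]
and no proper reducing subspace of $U$ contains $X\HH$. If all $T_i$ are normal, then $C\in\{T\}'$.
\end{lemma}

\begin{proof}
The formula $V_iC^{1/2}x=C^{1/2}T_ix$ defines a spherical isometry on $\clos C^{1/2}\HH$. Extend it to a spherical unitary, and keep the smallest reducing subspace that contains $C^{1/2}\HH$. Let $X$ be $C^{1/2}$, regarded as a map into this subspace. If $T_i$ is normal, the Fuglede--Putnam theorem gives $T_iX^*=X^*U_i$. Hence $T_iC=X^*U_iX=CT_i$.
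\end{proof}

Let $T$ be power bounded. Fix a Banach limit and apply Lemma \ref{factor} to the corresponding limit $C$ of the sequence $\Phi_T^n(I)$. We call the resulting pair $(X,U)$ the \emph{unitary asymptote} of $T$, following the one-variable construction in \cite{k89}. The spectral measure of $U$ is denoted by $E$. The asymptote has the following properties.

(i) $\|X\|^2\le M$, and $\limsup_n(\Phi_T^n(I)x,x)\le M\|Xx\|^2$ for $x\in\HH$. In particular, $X\ne0$ if $T$ is not stable.

(ii) $\|XRx\|\le\|R\|\,\|Xx\|$ for $R\in\{T\}'$ and $x\in\HH$.

\noindent Indeed, $\Phi_T^n(I)\le M\Phi_T^k(I)$ for $n\ge k$, which gives (i). Property (ii) follows from \eqref{orbit}.

We shall also need the positive operators
\begin{equation}\label{Bn}
B_n=\Phi_{U^*}^n(XX^*)=\sum_{|\alpha|=n}c_\alpha^2\,U^\alpha XX^*U^{*\alpha}
\end{equation}
on $\GG$. They satisfy $\|B_n\|\le M$ and
\begin{equation}\label{Bng}
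(B_ng,g)=\sum_{|\alpha|=n}c_\alpha^2\|T^{*\alpha}X^*g\|^2,\qquad g\in\GG .
\end{equation}

\subsection{Lemmas from function theory}

The first two lemmas are standard.

\begin{lemma}\label{average}
Let $T$ be a tuple on $\HH$, let $x\in\HH$, and let $p$ be a homogeneous polynomial of degree $n$. Then
\begin{align*}
\int_\UU\|p(uT)x\|^2\dd u&=\|p\|_2^2\sum_{|\alpha|=n}c_\alpha^2\|T^\alpha x\|^2,\\
\int_\UU\|p(uT)^*x\|^2\dd u&=\|p\|_2^2\sum_{|\alpha|=n}c_\alpha^2\|T^{*\alpha}x\|^2 .
\end{align*}
Functions $u\mapsto p(uT)x$ that come from different degrees are orthogonal in $L^2(\UU,\HH)$, and they have mean zero if $n\ge1$. The same holds for the functions $u\mapsto p(uT)^*x$. If $T$ is power bounded, then
\begin{equation}\label{polybound}
\|p(uT)\|^2\le MD_n\|p\|_2^2,\qquad u\in\UU .
\end{equation}
\end{lemma}

\begin{proof}
Write $p(uz)=\sum_{|\alpha|=n}p_\alpha(u)z^\alpha$. For every $z\in\mathbb C^d$,
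\[
\int_\UU|p(uz)|^2\dd u=\|p\|_2^2|z|^{2n}=\|p\|_2^2\sum_{|\alpha|=n}c_\alpha^2|z^\alpha|^2 .
\]
Comparing the coefficients of $z^\alpha\bar z^\beta$, we see that the functions $p_\alpha$ are orthogonal in $L^2(\UU)$ and have norms $c_\alpha\|p\|_2$. This proves the two identities. The substitution $u\mapsto e^{it}u$ proves the assertions about orthogonality and means. Finally, $\sum|p_\alpha(u)|^2c_\alpha^{-2}=D_n\|p\|_2^2$ by \eqref{monomial}, so \eqref{polybound} follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{squares}
Every continuous function $f\ge0$ on $\Sp$ is a uniform limit of finite sums $\sum|q_j|^2$, where the $q_j$ are polynomials.
\end{lemma}

\begin{proof}
Let $k_m(z,\zeta)$ be the constant multiple of $|1+(z,\zeta)|^{2m}$ whose integral with respect to $\mathrm d\sigma(\zeta)$ equals one. The function $|1+(z,\zeta)|$ attains its maximum only at $\zeta=z$. By unitary invariance, $\int k_m(z,\zeta)f(\zeta)\dd\sigma(\zeta)\to f(z)$ uniformly on $\Sp$. Riemann sums of these integrals have the required form.
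\end{proof}

We quote Lemma 5.6 of \cite{est} in the form used in \cite{g26}.

\begin{lemma}[\cite{est}]\label{esterle}
For each continuous, strictly increasing and unbounded function $v\colon[0,1)\to(0,\infty)$ there are a non-constant singular inner function $\vartheta$ on the unit disc and a constant $C$ with $1/|\vartheta(\lambda)|\le Cv(|\lambda|)$ for $|\lambda|<1$.
\end{lemma}

A bounded holomorphic function on $\mathbb B$ is \emph{inner} if its boundary values have modulus one $\sigma$-a.e. Non-constant inner functions exist for every $d$, by Aleksandrov's theorem \cite{aleksandrov}.

\begin{lemma}\label{inner}
Let $a_n\ge0$ and $a_n\to0$. There is an inner function $\theta$ on $\mathbb B$, without zeros and with $|\theta(0)|<1$, such that the homogeneous expansion $1/\theta=\sum h_n$ satisfies
\[
\sum_n\|h_n\|_2^2\,a_n<\infty .
\]
\end{lemma}

\begin{proof}
We may assume that $a_n\le1$. Choose $0=n_0<n_1<\cdots$ with $a_n\le2^{-j}$ for $n\ge n_j$. Choose $0<r_0<r_1<\cdots<1$ with $r_j^{2n_{j+1}}\ge1/2$. Apply Lemma \ref{esterle} to a function $v$ with $v(r_j)=j+2$.

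Let $\varphi$ be a non-constant inner function on $\mathbb B$. Composing it with an automorphism of the disc, we may assume that $\varphi(0)=0$. Put $\theta=\vartheta\circ\varphi$. The powers of $\varphi$ are orthonormal in $H^2(\mathbb B)$, so $\theta$ has norm one in that space. Since $|\theta|\le1$, the function $\theta$ is inner.

By the Schwarz lemma, $1/|\theta(z)|\le Cv(|z|)$. Therefore $\sum_n\|h_n\|_2^2r^{2n}\le C^2v(r)^2$, and
\[
\sum_{n_j\le n<n_{j+1}}\|h_n\|_2^2\,a_n\le2^{1-j}C^2(j+2)^2 .
\]
The right-hand side is summable in $j$.
\end{proof}

In the next lemma it is essential that the coefficient of $\EE|\lambda|^2$ is of order $\gamma^2$, while those of the mixed term and of $\EE\|h\|^2$ are of order $\gamma$.

\begin{lemma}\label{taylor}
For $0<\gamma\le1$ there is a constant $C_\gamma$ with the following property. Let $e$ be a unit vector of a Hilbert space, let $\lambda$ be a bounded complex random variable, and let $h$ be a bounded random vector. Suppose that
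\begin{equation}\label{moments}
\EE\lambda=\EE\lambda^2=0,\qquad \EE h=\EE(\bar\lambda h)=0 .
\end{equation}
Then
\begin{equation*}
\begin{split}
\EE\|(1+\lambda)e+h\|^\gamma\le1&+\frac{\gamma^2}4\EE|\lambda|^2-\gamma\Bigl(1-\frac\gamma2\Bigr)\re(\EE(\lambda h),e)\\
&+3\gamma\,\EE\|h\|^2+C_\gamma\EE|\lambda|^3 .
\end{split}
\end{equation*}
\end{lemma}

\begin{proof}
Put
\begin{equation*}
\begin{split}
\Pi(\lambda,h)=1&+\gamma\re\lambda+\frac{\gamma^2}4|\lambda|^2+\frac{\gamma(\gamma-2)}4\re\lambda^2\\
&+\gamma\re\Bigl[\Bigl(1+\Bigl(\frac\gamma2-1\Bigr)\lambda+\frac\gamma2\bar\lambda\Bigr)(h,e)\Bigr].
\end{split}
\end{equation*}
By \eqref{moments}, it suffices to prove for all $\lambda$ and $h$ that
\begin{equation}\label{pointwise}
\|(1+\lambda)e+h\|^\gamma\le\Pi(\lambda,h)+3\gamma\|h\|^2+C_\gamma|\lambda|^3 .
\end{equation}

Let $|\lambda|\le1/2$, and put $b=1+\lambda$. Concavity of $r\mapsto r^{\gamma/2}$ gives
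\[
\|be+h\|^\gamma\le|b|^\gamma+\gamma\re\bigl[|b|^{\gamma-2}\bar b\,(h,e)\bigr]+\frac\gamma2|b|^{\gamma-2}\|h\|^2 .
\]
The last term is at most $2\gamma\|h\|^2$. Expand $|b|^\gamma=b^{\gamma/2}\bar b^{\gamma/2}$ to the second order in $\lambda$, and $|b|^{\gamma-2}\bar b=b^{\gamma/2-1}\bar b^{\gamma/2}$ to the first order. The first two terms become $\Pi(\lambda,h)+O(|\lambda|^3)+O(|\lambda|^2\|h\|)$. The last remainder is at most $\gamma\|h\|^2+O(|\lambda|^4)$. Thus \eqref{pointwise} holds.

Let $|\lambda|>1/2$. Then both $\|(1+\lambda)e+h\|^\gamma$ and $|\Pi(\lambda,h)|$ are $O(|\lambda|^2+|\lambda|\,\|h\|)$. Their sum is at most $\gamma\|h\|^2+C_\gamma|\lambda|^3$ if $C_\gamma$ is large enough.
\end{proof}

\subsection{Lemmas from operator theory}

In Lemmas \ref{limit}--\ref{hyper}, $T$ is a power bounded tuple on $\HH$ and $(X,U)$ is its unitary asymptote.

\begin{lemma}\label{limit}
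There is a Banach limit such that the corresponding limit $B$ of the operators \eqref{Bn} belongs to $\{U\}'$ and satisfies
\[
B\GG\subset\clos X\HH,\qquad \ker B=\{g\in\GG\colon(B_ng,g)\to0\}.
\]
\end{lemma}

\begin{proof}
For a Banach limit $L$ let $B_L$ be the corresponding limit. Shift invariance gives $\Phi_{U^*}(B_L)=B_L$. By Lemma \ref{factor}, $B_L$ commutes with each $U_i^*$, and hence with each $U_i$. Since $U^\alpha X=XT^\alpha$, the range of $B_n$ lies in $X\HH$. Therefore $B_L\GG\subset\clos X\HH$.

Fix $g\in\GG$ and put $a_n=(B_ng,g)$. Lemma \ref{average} with $p=z_1^n$, together with \eqref{Bng}, gives
\[
a_n=D_n\int_\UU\|(uT)_1^{*n}X^*g\|^2\dd u .
\]
By \eqref{polybound}, $\|(uT)_1^m\|^2\le M$ for all $m$. Hence
\[
a_n\le M\frac{D_n}{D_k}a_k\le2^{d-1}Ma_k\qquad(n/2\le k\le n).
\]
If $a_n\not\to0$, it follows that $a_k$ is bounded away from zero on a sequence of intervals whose lengths tend to infinity. A weak$^*$ cluster point of the averages over these intervals is a Banach limit $L$ with $(B_Lg,g)>0$.

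Thus $\bigcap_L\ker B_L=\{g\colon(B_ng,g)\to0\}$. Since $\GG$ is separable, a sequence $L_1,L_2,\dots$ gives the same intersection. Take $L=\sum_{j\ge1}2^{-j}L_j$.
\end{proof}

The next lemma supplies cut-off functions whose norms on $\HH$ do not depend on the set that is cut out.

\begin{lemma}\label{cutoff}
Let $K\subset O\subset\Sp$, with $K$ compact and $O$ relatively open, and let $\varepsilon>0$. There are finitely many polynomials $\chi_j$ such that $\rho=\sum|\chi_j|^2$ satisfies
\[
\rho\le1\ \text{ on }\Sp,\qquad\rho\ge\tfrac12\ \text{ on }K,\qquad\rho\le\varepsilon\ \text{ on }\Sp\setminus O,
\]
and $\sum_j\|\chi_j(T)x\|^2\le2M\|x\|^2$ for all $x\in\HH$.
\end{lemma}

\begin{proof}
By Lemma \ref{squares}, there are polynomials $q_l$ such that $\rho=\sum|q_l|^2$ satisfies the three pointwise inequalities. Let $\{\chi_j\}$ be the family of all polynomials $N^{-1/2}c_\alpha z^\alpha q_l$ with $|\alpha|<N$. Then $\sum|\chi_j|^2=\rho$ on $\Sp$, and
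\[
\sum_j\chi_j(T)^*\chi_j(T)=\sum_lq_l(T)^*A_Nq_l(T),\qquad A_N=\frac1N\sum_{m=0}^{N-1}\Phi_T^m(I).
\]
We claim that the norm of this operator is at most $2M$ for some $N$.

Otherwise there are unit vectors $x_N$ with $\sum_l(A_Nq_l(T)x_N,q_l(T)x_N)>2M$. Along a subsequence, the limit
\[
[p,q]=\lim_N(A_Np(T)x_N,q(T)x_N)
\]
exists for all polynomials $p$ and $q$. This is a positive semidefinite form with $[1,1]\le M$. Since $\|\Phi_T(A_N)-A_N\|\le M/N$, we have $\sum_i[z_ip,z_ip]=[p,p]$. So multiplication by the coordinates is a spherical isometry on the Hilbert space associated with the form.

By Athavale's theorem, there is a positive measure $\nu$ on $\Sp$ with $[p,p]=\int|p|^2\dd\nu$. Hence $2M\le\sum_l[q_l,q_l]=\int\rho\dd\nu\le M$, which is impossible.
\end{proof}

\begin{lemma}\label{hyper}
For every Borel set $\Delta\subset\Sp$, the subspace $\ker E(\Delta)X$ is hyperinvariant for $T$.
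\end{lemma}

\begin{proof}
Let $R\in\{T\}'$ and $x\in\HH$. Property (ii), applied to $q(T)x$, gives $\|q(U)XRx\|\le\|R\|\,\|q(U)Xx\|$ for every polynomial $q$. By Lemma \ref{squares}, the measure $\|E(\cdot)XRx\|^2$ is dominated by $\|R\|^2\|E(\cdot)Xx\|^2$.
\end{proof}

The last lemma is a form of the Borwein--Preiss principle \cite{bp}. We include its short proof.

\begin{lemma}\label{variational}
Let $\Gamma\colon\HH\to[0,\infty)$ be continuous, and let $x_0\in\HH$. There is $x\in\HH$ such that
\[
\Gamma(x)+\tfrac12\|x-x_0\|^2\le\Gamma(x_0),
\]
and such that every bounded random vector $k$ with $\EE k=0$ satisfies
\begin{equation}\label{minimal}
\Gamma(x)\le\EE\,\Gamma(x+k)+\EE\|k\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\Gamma_0=\Gamma$. Given $\Gamma_l$ and $x_l$, put $\Gamma_{l+1}=\Gamma_l+2^{-l-1}\|\cdot-x_l\|^2$ and choose $x_{l+1}$ with
\[
\Gamma_{l+1}(x_{l+1})\le\min\{\Gamma_{l+1}(x_l),\ \inf\Gamma_{l+1}+8^{-l-1}\}.
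\]
The numbers $m_l=\Gamma_l(x_l)$ do not increase. For $1\le l<n$,
\[
\inf\Gamma_l+2^{-l-1}\|x_n-x_l\|^2\le m_n\le m_l\le\inf\Gamma_l+8^{-l}.
\]
So $x_n$ converges to some $x$, and $\Gamma_\infty=\lim\Gamma_l$ is finite everywhere. For each $l$,
\[
\Gamma_l(x)=\lim_n\Gamma_l(x_n)\le\lim_nm_n\le\min\{\Gamma(x_0),\ \inf\Gamma_\infty\}.
\]
The case $l=1$ is the first assertion. Letting $l\to\infty$, we see that $x$ minimizes $\Gamma_\infty$. Since $\sum_{l\ge0}2^{-l-1}=1$ and $\EE k=0$, the inequality $\Gamma_\infty(x)\le\EE\,\Gamma_\infty(x+k)$ is \eqref{minimal}.
\end{proof}

\section{Main result}

In this section $T$ is a power bounded tuple on $\HH$, $(X,U)$ is its unitary asymptote, and $B$ is the operator from Lemma \ref{limit}.

\begin{theorem}\label{thmdecay}
Suppose that there is $g\in\GG$ with $X^*g\ne0$ and $(B_ng,g)\to0$. Then $T$ has a nontrivial hyperinvariant subspace.
\end{theorem}

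\begin{proof}
Put $y=X^*g$, and apply Lemma \ref{inner} to $a_n=(B_ng,g)$. Let $\theta=\sum\theta_n$ and $1/\theta=\sum h_n$ be the homogeneous expansions. For $x\in\HH$ define
\[
\Theta_x(u)=\sum_n\theta_n(uT)x,\qquad F(u)=\sum_nh_n(uT)^*y .
\]
By Lemma \ref{average} and \eqref{Bng}, these are orthogonal series in $L^2(\UU,\HH)$. The sums of the squared norms of their terms are at most $M\|x\|^2$ and $\sum\|h_n\|_2^2a_n$, respectively. So both series converge.

Let $\theta^*$ be a Borel representative of the boundary function of $\theta$, chosen to be unimodular everywhere on $\Sp$. Then $\theta^*(uU)$ is unitary for every $u$. By Fubini's theorem,
\[
\int_\UU\|f(uU)k\|^2\dd u=\|f\|_2^2\|k\|^2
\]
for bounded Borel functions $f$ and $k\in\GG$. Hence $\sum\theta_n(uU)k$ converges to $\theta^*(uU)k$ in $L^2(\UU,\GG)$. In particular,
\begin{equation}\label{XTheta}
X\Theta_x(u)=\theta^*(uU)Xx\quad\text{for a.e. }u .
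\end{equation}
Put $G(u)=X^*\theta^*(uU)g$. We claim that for every $x\in\HH$,
\begin{equation}\label{two}
(\Theta_x(u),F(u))=(x,y)=(\Theta_x(u),G(u))\quad\text{for a.e. }u .
\end{equation}

The second equality follows from \eqref{XTheta} and the unitarity of $\theta^*(uU)$. To prove the first, let $0<r<1$. By \eqref{polybound}, the series $\sum r^n\theta_n(uT)$ and $\sum r^nh_n(uT)$ converge absolutely in operator norm. Their product is $I$. Therefore
\[
\Bigl(\sum_nr^n\theta_n(uT)x,\ \sum_nr^nh_n(uT)^*y\Bigr)=(x,y).
\]
As $r\to1$, the two sums tend to $\Theta_x$ and $F$ in $L^2(\UU,\HH)$. So the left-hand side tends to $(\Theta_x(u),F(u))$ in $L^1(\UU)$, and \eqref{two} is proved.

The mean values of $F$ and $G$ are
\[
\int_\UU F(u)\dd u=\frac{y}{\overline{\theta(0)}},\qquad\int_\UU G(u)\dd u=\theta(0)y .
\]
They differ, because $y\ne0$ and $|\theta(0)|<1$. Thus $F(u)\ne G(u)$ on a set of positive measure.

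Choose $x$ with $Xx\ne0$. By \eqref{XTheta}, $\Theta_x(u)\ne0$ for a.e.\ $u$. Let $\{R_j\}$ be a strongly dense sequence in the unit ball of $\{T\}'$. We have $R_j\Theta_x=\Theta_{R_jx}$ a.e. Applying \eqref{two} to the vectors $R_jx$, we find a single $u$ such that
\[
\Theta_x(u)\ne0,\qquad F(u)-G(u)\ne0,\qquad(R_j\Theta_x(u),F(u)-G(u))=0\ \text{ for all }j .
\]
The closure of $\{T\}'\Theta_x(u)$ is the required subspace.
\end{proof}

\begin{theorem}\label{thmgap}
Let $Q\ne0$ be an orthogonal projection in $\{U\}'$ such that $\delta Q\le B$ for some $\delta\in(0,1]$. Then either $T$ is similar to a spherical unitary, or there is a Borel set $\Delta\subset\Sp$ for which $\ker E(\Delta)QX$ is a nontrivial invariant subspace of $T$.
\end{theorem}

\begin{proof}
The inequality $\delta Q\le B$ and Lemma \ref{limit} give
\begin{equation}\label{range}
Q\GG\subset\clos B\GG\subset\clos X\HH .
\end{equation}
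Hence $Y=QX\colon\HH\to Q\GG$ has dense range, and $YT_i=U_iY$. If $Y$ is bounded below, then $T$ is similar to $U|_{Q\GG}$. Assume from now on that $Y$ is not bounded below.

Let $\mu$ be a scalar-valued spectral measure of $U|_{Q\GG}$ with $\mu(\Sp)=1$. We identify $Q\GG$ with a reducing subspace of $L^2(\mu,\ell^2)$, so that $U_i$ acts as multiplication by $z_i$. It suffices to find $x\ne0$ such that $Yx$ vanishes on a set $\Delta$ with $\mu(\Delta)>0$. Indeed, $\ker E(\Delta)Y$ is then invariant and nonzero. It is proper because $Y$ has dense range and $E(\Delta)Q\ne0$.

\smallskip
\emph{Choice of the vector.} Put
\[
s=\frac{\delta}{192M^2},\qquad\gamma=\frac{\delta s}{16}.
\]
With $C_\gamma$ from Lemma \ref{taylor}, choose $t\in(0,1]$ and $\tau>0$ such that
\begin{equation}\label{constants}
8C_\gamma t\le\gamma^2,\qquad24M^2\tau^{2-\gamma}=\gamma^2 .
\end{equation}
Define
\[
\Gamma(x)=\int_\Sp\|(Yx)(z)\|^\gamma\dd\mu(z),\qquad x\in\HH .
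\]
The function $\|\cdot\|^\gamma$ is subadditive, so $|\Gamma(x)-\Gamma(x')|\le\|Y(x-x')\|^\gamma$. In particular, $\Gamma$ is continuous, and there is a unit vector $x_0$ with $\Gamma(x_0)<\min\{1/2,\tau^\gamma\}$.

Let $x$ be given by Lemma \ref{variational}, and put $w=Yx$. Then $\|x-x_0\|<1$, so $x\ne0$. Moreover, $\Gamma(x)<\tau^\gamma$, so $\|w(z)\|<\tau$ on a set of positive measure. The theorem will follow once we prove that
\begin{equation}\label{gap}
\mu\{z\colon0<\|w(z)\|<\tau\}=0 .
\end{equation}

Suppose that \eqref{gap} fails. Then there are $r\in(0,\tau]$ and a compact set $K$ with $\mu(K)>0$ such that $r/2\le\|w(z)\|\le r$ on $K$. Put
\[
w_K=1_Kw\in Q\GG,\qquad J=\int_K\|w(z)\|^\gamma\dd\mu(z)>0 .
\]
Then
\begin{equation}\label{size}
\|w_K\|^2\le r^{2-\gamma}J,\qquad\|w(z)\|^{\gamma-2}\le4r^{\gamma-2}\quad(z\in K).
\end{equation}
We shall construct a random vector $k$ that violates \eqref{minimal}.

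\smallskip
\emph{The perturbation.} Let $0<\varepsilon<\|w_K\|^2$. Choose a relatively open set $O\supset K$ with $\mu(O\setminus K)<\varepsilon$. Let $\chi_j$ and $\rho$ be as in Lemma \ref{cutoff}. By \eqref{range}, there are $y_j\in\HH$ with
\begin{equation}\label{yj}
\sum_j\|Xy_j-\chi_j(U)^*w_K\|^2<\varepsilon .
\end{equation}
Since $\rho\le1$, we have $\sum\|Xy_j\|^2<4\|w_K\|^2$. By property (i), all large $n$ satisfy
\begin{equation}\label{n1}
\sum_j(\Phi_T^n(I)y_j,y_j)\le4M\|w_K\|^2 .
\end{equation}

The function $\psi(z)=1_K(z)\rho(z)\|w(z)\|^{\gamma-2}$, taken to be zero off $K$, is bounded and nonnegative. Since $B$ commutes with $\psi^{1/2}(U)$ and $B\ge\delta Q$,
\[
(Bw_K,\psi(U)w_K)\ge\delta\|\psi^{1/2}(U)w_K\|^2=\delta\int_K\rho\|w\|^\gamma\dd\mu\ge\frac\delta2J .
\]
The operator $B$ is a Banach limit of the $B_n$. Hence there are arbitrarily large $n$ with
\begin{equation}\label{n2}
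\re(B_nw_K,\psi(U)w_K)\ge\frac\delta4J .
\end{equation}
Fix $n$ satisfying both \eqref{n1} and \eqref{n2}.

For each $j$ and each $\alpha$ with $|\alpha|=n$, let $\xi_{j\alpha}$ be uniformly distributed on the unit circle, all these variables being independent. Define
\begin{gather*}
a=\sum_{j,\alpha}\xi_{j\alpha}c_\alpha T^\alpha y_j,\qquad
v=\sum_{j,\alpha}\bar\xi_{j\alpha}c_\alpha\,\chi_j(T)X^*U^{*\alpha}w_K,\\
\eta(z)=\sum_{j,\alpha}\xi_{j\alpha}c_\alpha z^\alpha\overline{\chi_j(z)},\qquad k=t(a+sv).
\end{gather*}
Then $\EE k=0$. The variables $\xi_{j\alpha}$ and $\bar\xi_{j\alpha}$ together form an orthonormal system, and
\[
\sum_{|\alpha|=n}c_\alpha^2\|U^{*\alpha}w_K\|^2=\|w_K\|^2 .
\]
So \eqref{n1} gives $\EE\|a\|^2\le4M\|w_K\|^2$, and Lemma \ref{cutoff} gives $\EE\|v\|^2\le2M^2\|w_K\|^2$. By \eqref{size} and \eqref{constants},
\begin{equation}\label{cost}
\EE\|k\|^2\le6M^2t^2\|w_K\|^2\le\frac14\gamma^2t^2J .
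\end{equation}

Next, \eqref{yj} gives
\begin{equation}\label{Ya}
\EE\|Ya-\eta w_K\|^2<\varepsilon .
\end{equation}
Since $Yv=\sum\bar\xi_{j\alpha}c_\alpha\chi_j(U)QXX^*U^{*\alpha}w_K$, every Borel set $\Delta$ satisfies
\begin{equation}\label{Yv}
\EE\int_\Delta\|Yv\|^2\dd\mu\le M^2\|w_K\|^2\sup_\Delta\rho .
\end{equation}
Finally, for $\mu$-a.e.\ $z$ we have $\EE|\eta(z)|^2=\rho(z)\le1$ and $\EE|\eta(z)|^4\le2$, whence $\EE|\eta(z)|^3\le2$. By \eqref{Bn}, we also have
\begin{equation}\label{correlation}
\EE\bigl[\eta(z)(Yv)(z)\bigr]=\rho(z)\,(QB_nw_K)(z).
\end{equation}

\smallskip
\emph{The decrease of $\Gamma$.} Write
\[
Y(x+k)=\tilde w+t(Ya-\eta w_K)+ts1_{\Sp\setminus K}Yv,\qquad\tilde w=w+t\eta w_K+ts1_KYv .
\]
Apply subadditivity of $\|\cdot\|^\gamma$ and H\"older's inequality. Use \eqref{Ya} for the second summand. For the third summand use \eqref{Yv}, separately on $\Sp\setminus O$ and on $O\setminus K$. We obtain
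\begin{equation}\label{error}
\EE\,\Gamma(x+k)\le\EE\int_\Sp\|\tilde w\|^\gamma\dd\mu+\kappa(\varepsilon),
\end{equation}
where
\[
\kappa(\varepsilon)=\varepsilon^{\gamma/2}+(M\|w_K\|)^\gamma\bigl(\varepsilon^{\gamma/2}+\varepsilon^{1-\gamma/2}\bigr).
\]

Outside $K$ we have $\tilde w=w$. At a point $z\in K$ apply Lemma \ref{taylor} with
\[
e=\frac{w(z)}{\|w(z)\|},\qquad\lambda=t\eta(z),\qquad h=\frac{ts\,(Yv)(z)}{\|w(z)\|}.
\]
Conditions \eqref{moments} hold, because $\lambda$ is linear in the $\xi_{j\alpha}$ and $h$ is linear in their conjugates. Multiply the resulting inequality by $\|w(z)\|^\gamma$ and integrate over $K$.

By \eqref{correlation} and \eqref{n2}, the mixed term contributes
\[
-\gamma\Bigl(1-\frac\gamma2\Bigr)t^2s\,\re(B_nw_K,\psi(U)w_K)\le-\frac18\gamma\delta st^2J=-2\gamma^2t^2J .
\]
By \eqref{size} and \eqref{Yv}, the term with $\EE\|h\|^2$ contributes at most
\[
12\gamma M^2s^2t^2J=\gamma^2t^2J .
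\]
By \eqref{constants}, each of the terms with $\EE|\lambda|^2$ and $\EE|\lambda|^3$ contributes at most $\frac14\gamma^2t^2J$. Altogether,
\begin{equation}\label{gain}
\EE\int_\Sp\|\tilde w\|^\gamma\dd\mu\le\Gamma(x)-\frac12\gamma^2t^2J .
\end{equation}

Combining \eqref{minimal}, \eqref{cost}, \eqref{error} and \eqref{gain}, we get
\[
0\le\EE\,\Gamma(x+k)-\Gamma(x)+\EE\|k\|^2\le\kappa(\varepsilon)-\frac14\gamma^2t^2J .
\]
The numbers $\gamma$, $t$ and $J$ do not depend on $\varepsilon$, while $\kappa(\varepsilon)\to0$ as $\varepsilon\to0$. This contradiction proves \eqref{gap}.
\end{proof}

We say that $U$ has \emph{finite multiplicity} if some finite subset of $\GG$ lies in no proper reducing subspace of $U$. This is the case if $T$ has a finite cyclic set, since the image of that set under $X$ has the required property.

\begin{theorem}\label{main}
Let $T$ be a non-stable power bounded tuple on $\HH$, where $\dim\HH>1$. Then $T$ has a nontrivial invariant subspace. If, in addition, $T$ is not scalar and its unitary asymptote has finite multiplicity, then $T$ has a nontrivial hyperinvariant subspace.
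\end{theorem}

\begin{proof}
Every subspace is invariant for a scalar tuple, so assume that $T$ is not scalar. Suppose first that $T$ is similar to a spherical unitary $N$. Then some $N_i$ is a non-scalar normal operator. Its spectral subspaces are hyperinvariant for $N$, and both assertions follow. We exclude this case from now on.

By property (i), $\GG\ne\{0\}$. Suppose that $\ker B\ne\{0\}$. This subspace reduces $U$, so it is not orthogonal to $X\HH$. By Lemma \ref{limit}, the hypothesis of Theorem \ref{thmdecay} is satisfied, and $T$ has a nontrivial hyperinvariant subspace.

Suppose that $B$ is injective. For small $\delta>0$, the spectral projection $Q$ of $B$ corresponding to $[\delta,\infty)$ is not zero. It commutes with $U$, and $\delta Q\le B$. Theorem \ref{thmgap} gives a nontrivial invariant subspace.

If $U$ has finite multiplicity, then $\GG$ is a direct integral of finite-dimensional spaces over $\Sp$. The operator $B$ is decomposable, and almost all its fibres are positive definite matrices. Hence there are $\delta\in(0,1]$ and a Borel set $\Delta_0$ with $0\ne\delta E(\Delta_0)\le B$. Apply Theorem \ref{thmgap} with $Q=E(\Delta_0)$. The resulting subspace $\ker E(\Delta\cap\Delta_0)X$ is hyperinvariant by Lemma \ref{hyper}.
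\end{proof}

\begin{corollary}\label{row}
Let $R_1,\dots,R_d$ be commuting operators on a Hilbert space of dimension greater than one, and let $\sum R_iR_i^*\le I$. If they have no nontrivial common invariant subspace, then
\[
\sum_{|\alpha|=n}\frac{n!}{\alpha!}R^\alpha R^{*\alpha}\to0
\]
in the strong operator topology.
\end{corollary}

\begin{proof}
The tuple $R^*$ is power bounded and has no nontrivial invariant subspace. By Theorem \ref{main}, it is stable. For a bounded sequence of positive operators, weak and strong convergence to zero are equivalent.
\end{proof}

\begin{remark}
The only case in which hyperinvariance is not obtained is the one where $B$ is injective but dominates no nonzero operator $\delta E(\Delta_0)$ with $\delta>0$. Finiteness of $d$ is used in Lemmas \ref{average}, \ref{inner}, \ref{limit} and \ref{cutoff}, and we make no assertion about infinite tuples.
\end{remark}

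\section{Failure of the two-sided argument}

For $d=1$, Theorem \ref{thmgap} can be replaced by the classical argument. The Banach limit $Z$ of the bounded sequence $T^nX^*U^{*n}$ satisfies $ZU=TZ$ and $XZ=B$. So $Z$ maps $E(\Sp\setminus\Delta)\GG$ into $\ker E(\Delta)X$. In this section we show that already for $d=2$ there may be no nonzero operator $Z$ of this kind, even when $B$ is invertible. In the same example von Neumann's inequality fails with every constant.

\begin{proposition}
There is a pair $T=(T_1,T_2)$ such that $T^*$ is a non-pure row contraction and the following hold.

\textup{(a)} $X$ is injective and $B\ge\frac12I$.

\textup{(b)} If $N$ is a pair of commuting normal operators and $ZN_i=T_iZ$ for $i=1,2$, then $Z=0$.

\textup{(c)} There is no constant $C$ such that $\|p(T)\|\le C\sup_{\mathbb B}|p|$ for all polynomials $p$.
\end{proposition}

\begin{proof}
For $m=(m_1,m_2)\in\mathbb Z^2$ put
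\[
G(m)=2^{-m_1-m_2}\binom{m_1+m_2}{m_1}\quad\text{if }m_1,m_2\ge0,
\]
and $G(m)=0$ otherwise. In the first case $G(m)\le(m_1+m_2+1)^{-1/2}$. Let $b_j=(16^j,-16^j)$ and
\[
\omega(m)=1+\sum_{j\ge1}2^jG(b_j-m).
\]
For each $m$ only finitely many terms are nonzero. Pascal's rule gives $P\omega\le\omega$, where
\[
(P\omega)(m)=\tfrac12\bigl(\omega(m_1+1,m_2)+\omega(m_1,m_2+1)\bigr).
\]
Moreover, $\omega(b_j)=1+2^j$, and $\omega(m)=1$ if $m_1+m_2>0$. If $m_1,m_2\le0$, then $G(b_j-m)\le4^{-j}$, so $\omega(m)\le2$.

Let $\HH$ be the space of sequences on $\mathbb Z^2$ with $\|x\|^2=\sum|x(m)|^2\omega(m)<\infty$. Let $e_m$ be the coordinate sequences, and put
\[
T_1e_m=2^{-1/2}e_{m+(1,0)},\qquad T_2e_m=2^{-1/2}e_{m+(0,1)} .
\]
Then $(\Phi_T^n(I)x,x)=\sum|x(m)|^2(P^n\omega)(m)$, and this decreases to $\sum|x(m)|^2$. Thus $T^*$ is a non-pure row contraction. We may take $\GG=\ell^2(\mathbb Z^2)$, with $X$ the inclusion map and $U_i$ given by the same formulas as $T_i$. Note that $XX^*e_m=e_m/\omega(m)$.

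(a) Each $B_n$ is diagonal, and so is $B$. Since $B$ commutes with both shifts, it is a multiple of $I$. Finally,
\[
(B_ne_0,e_0)=2^{-n}\sum_{|\alpha|=n}\frac{c_\alpha^2}{\omega(-\alpha)}\ge\frac12 .
\]

(b) By the Fuglede--Putnam theorem, the positive operator $A=XZZ^*X^*$ commutes with $U_1$ and $U_2$. Hence $(Ae_m,e_m)$ does not depend on $m$. It is at most $\|Z\|^2/\omega(m)$, and $\omega$ is unbounded. Therefore $A=0$, and so $Z=0$.

(c) Fix $n$. For large $j$ we have $\omega(b_j-(n,n))=1+2^jG(n,n)$. Testing on $e_{b_j-(n,n)}$ and letting $j\to\infty$, we obtain
\[
\|(2T_1T_2)^n\|^2\ge\frac1{G(n,n)}\ge\sqrt{2n+1}.
\]
On the other hand, $|2z_1z_2|\le1$ on $\mathbb B$.
\end{proof}

\end{document}
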